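\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title[Very weak solutions for nonlocal filtration equations]{Uniqueness and non-uniqueness of very weak solutions for nonlocal filtration equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\scriptsize\noindent{\bf Abstract}. We prove that bounded distributional solutions of $u_t=L\Phi(u)$ in $\R^d$ are unique for every continuous nondecreasing $\Phi$ and every symmetric L\'evy operator $L$. Grillo, Muratori and Punzo proved this for the fractional Laplacian and locally Lipschitz $\Phi$. For the fractional Laplacian we also remove boundedness: nonnegative solutions are determined by their initial measure, with no growth condition, for a class of nonlinearities that contains all positive powers. Two constructions show the limits of this result. The condition on $\Phi$, which allows exponential growth, cannot be relaxed by any unbounded factor. Moreover, for every power other than the linear one there are nontrivial sign-changing solutions with zero initial datum.\par}

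\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
u_t=L\,\Phi(u) & \text{in } Q_T:=\R^d\times(0,T)\,,\\
u=u_0 & \text{on } \R^d\times\{0\}\,,
\end{cases}
\end{equation}
where $d\ge1$, $T\in(0,\infty)$ is arbitrary, and throughout
\begin{equation}\label{H}\tag{H}
\Phi:\R\to\R \ \textit{is continuous and nondecreasing}.
\end{equation}
The operator $L$ is the generator of a symmetric L\'evy process:
\begin{equation}\label{levy}
L\varphi(x)=\sum_{i=1}^d(\sigma_i\cdot\nabla)^2\varphi(x)+\frac12\int_{\R^d\setminus\{0\}}\big[\varphi(x+y)+\varphi(x-y)-2\varphi(x)\big]\dd\mu(y)\,.
\end{equation}
Here $\sigma_i\in\R^d$ and $\mu\ge0$ is a symmetric measure with $\int(1\wedge|y|^2)\dd\mu<\infty$. No ellipticity is required. The model operator is $L=-(-\Delta)^s$ with $s\in(0,1)$, for which $\sigma_i=0$ and $\mathrm{d}\mu=c_{d,s}|y|^{-d-2s}\dd y$. The model nonlinearity is $\Phi(u)=|u|^{m-1}u$, which gives the \emph{fractional porous medium equation} if $m>1$ and the \emph{fractional fast diffusion equation} if $0<m<1$.

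Extending a theorem of Br\'ezis and Crandall \cite{BC}, del Teso, Endal and Jakobsen \cite{TJJ,TJJ2} proved uniqueness of bounded distributional solutions under \eqref{H} and \eqref{levy}, with an extra assumption such as $u-v\in L^1(Q_T)$ for the two solutions. Grillo, Muratori and Punzo \cite{GMP} removed this assumption when $L=-(-\Delta)^s$ and $\Phi$ is locally Lipschitz. They left open the cases of non-Lipschitz nonlinearities and of more general operators. In the a priori smaller class of entropy solutions the Lipschitz condition is not needed \cite{AB}. For Laplacians on manifolds and on graphs, uniqueness of bounded solutions with general $\Phi$ is tied to stochastic completeness \cite{GIMP,BHSW}; in particular we claim no novelty for $L=\Delta$.

For unbounded nonnegative solutions, Widder-type theorems are known in the linear case \cite{BPSV,BSV,GQSV}. For the fractional porous medium equation, uniqueness with a \emph{finite} initial measure was proved in \cite{GMP15} for energy solutions. For fractional fast diffusion, the closest works treat the solutions in weighted $L^1$ spaces introduced in \cite{BV}. Ruiz-Cases \cite{RC} considers measure data when $d>2s$ and $1-2s/d<m<1$. Boudaoud, de Pablo and Quir\'os \cite{BPQ} consider data in weighted $L^1$ spaces when $0<m\le1-2s/d$. See Remark \ref{rem-RC} for more on these two papers.

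We first settle the bounded case for all $\Phi$ and all $L$. We then ask whether, for the fractional Laplacian, uniqueness holds with no assumption beyond the integrability needed to write down the equation. The answer is positive for nonnegative solutions, under a condition on $\Phi$ that is sharp in its scale. It is negative for sign-changing solutions.

\subsection{Existence and uniqueness results}

Let $X$ be the space of functions $f$ for which the seminorms
\[
\int_{B_R}\Big(|f(x)|+\int_{|y|\ge1}|f(x+y)|\dd\mu(y)\Big)\dd x\,,\qquad R>0\,,
\]
are finite. It contains $L^\infty(\R^d)$, and for the fractional Laplacian it equals $L^1(\R^d;(1+|x|)^{-d-2s}\dd x)$. For functions on $Q_T$, the word ``locally'' and the subscript ``loc'' refer to the sets $B_R\times(0,T)$.

\begin{defi}\label{def}
Let $u_0$ be a signed Radon measure on $\R^d$. A function $u\in L^1_\loc$ is a \emph{very weak solution}, or simply a \emph{solution}, to \eqref{P} if $\Phi(u)\in L^1((0,T);X)$ and
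\[
\iint_{Q_T}\big[u\,\varphi_t+\Phi(u)\,L\varphi\big]\dd x\dd t+\int_{\R^d}\varphi(x,0)\dd u_0=0\qquad\forall\varphi\in C_c^\infty(\R^d\times[0,T))\,.
\]
It is \emph{semibounded} if it is locally bounded from below or locally bounded from above.
\end{defi}

\begin{thm}[Bounded solutions]\label{thm-bdd}
Let $L$ be any operator of the form \eqref{levy} and let $\Phi$ satisfy \eqref{H}. For every $u_0\in L^\infty(\R^d)$, problem \eqref{P} has exactly one bounded solution. Ordered data give ordered solutions.
\end{thm}

The key tool holds for unbounded solutions as well.

\begin{thm}[Kato inequality]\label{thm-kato}
Let $L,\Phi$ be as in Theorem \ref{thm-bdd}, and let $u,v$ be semibounded solutions with data $u_0,v_0\in L^1_\loc(\R^d)$. Then for every nonnegative $\varphi\in C_c^\infty(\R^d\times[0,T))$
\[
\iint_{Q_T}\big[(u-v)^+\varphi_t+(\Phi(u)-\Phi(v))^+L\varphi\big]+\int_{\R^d}(u_0-v_0)^+\varphi(\cdot,0)\ge0\,.
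\]
\end{thm}

To state the next result we introduce a condition on $\Phi$: for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{G}\tag{G}
\Phi(a)-\Phi(b)\le\delta+C_\delta\,(a-b)\big(1+|\Phi(a)|+|\Phi(b)|\big)\qquad\forall a\ge b\,.
\end{equation}
The inequality is trivial for $a-b\ge1$. By uniform continuity it is therefore automatic when one of $a,b$ ranges in a bounded set. Condition \eqref{G} holds if $\Phi$ is uniformly continuous. It also holds if, outside a bounded interval, $\Phi$ is locally Lipschitz with $\Phi'\le C(1+|\Phi|)$. In particular it covers all positive powers and exponentials.

\begin{thm}[Unbounded solutions]\label{thm-unb}
Let $L=-(-\Delta)^s$, and let $u,v$ be solutions whose datum is the same Radon measure. Assume that $\Phi$ satisfies \eqref{G}, or that one of $u,v$ is bounded. Then $u=v$ in each of the following cases:
\begin{enumerate}
\item[(i)] $u$ and $v$ are locally bounded from below;
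\item[(ii)] $u,v\in L^p_\loc$ and $\Phi(u),\Phi(v)\in L^{p/(p-1)}_\loc$ for some $p\in(1,\infty)$.
\end{enumerate}
\end{thm}

Upper bounds reduce to lower bounds by passing to $-u$ and $-\Phi(-\,\cdot)$. Hence we obtain the following.

\begin{cor}\label{cor}
Let $L=-(-\Delta)^s$.
\begin{enumerate}
\item[(a)] For any $\Phi$ satisfying \eqref{H} and any $u_0\in L^\infty(\R^d)$, the bounded solution is the only semibounded solution.
\item[(b)] Let $\Phi(u)=|u|^{m-1}u$ with any $m>0$. For every Radon measure $u_0$ there is at most one nonnegative solution, and at most one solution in $L^{m+1}_\loc$.
\end{enumerate}
\end{cor}

For nonnegative solutions it is enough that $u_0$ be attained as a vague limit: integrability up to $t=0$ then follows (Proposition \ref{trace}). The last two theorems show that the hypotheses of Theorem \ref{thm-unb} cannot be dropped. For $m\ne1$ put
\[
q_m:=\sup_{k>0}\Big(\frac1{1+k}+\frac{m\,k^m}{1+k^m}\Big).
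\]
Taking $k$ large if $m>1$, and $k$ small if $m<1$, shows that $q_m>\max\{1,m\}$.

\begin{thm}[Non-uniqueness of sign-changing solutions]\label{thm-sign}
Let $L=-(-\Delta)^s$ and $\Phi(u)=|u|^{m-1}u$ with $m>0$, $m\ne1$. If $\max\{1,m\}<q<q_m$, then problem \eqref{P} with $u_0=0$ has a nonzero solution $u\in L^q(Q_T)$ which vanishes for $t\notin(T/3,2T/3)$.
\end{thm}

\begin{thm}[Sharpness of \eqref{G}]\label{thm-G}
Let $L=-(-\Delta)^s$ and $T=1$, and let $\ell:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There are a locally Lipschitz nondecreasing $\Phi\ge0$, with $\Phi'\le(1+\Phi)\,\ell(\Phi)$ a.e., and a nonnegative $u_0\in L^\infty_\loc(\R^d)$ for which \eqref{P} has two different nonnegative solutions.
\end{thm}

\begin{rem}\label{rem-RC}\rm
In the arXiv version of \cite{RC}, Theorem 3.5 states a comparison principle for weighted very weak solutions that may change sign. Since $L^q(\R^d)$ embeds in the weighted spaces used there, Theorem \ref{thm-sign} shows that the sign-changing case needs a further assumption. The proofs of Kato's inequality given there and in \cite[Proposition 3.1]{BPQ} estimate approximation errors against test functions that themselves depend on the approximation. We do not use those arguments. Theorem \ref{thm-kato} supplies the inequality for nonnegative solutions, which are the main concern of both papers.
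\end{rem}

\subsection{The strategy of proof}

We use neither the extension method nor minimal solutions. To prove Kato's inequality, we replace the formal test function $\zeta\one_{\{u>v\}}$ by the solution of a double obstacle problem. The associated functional is a constrained version of the resolvent functional of \cite{BC}. An inequality of Lewy--Stampacchia type gives the right signs (Subsection \ref{s-kato}).

We then work with the time primitive of $\Phi(u)-\Phi(v)$, as in \cite{HP,BPQ}. An energy inequality for its running maximum in time yields an integral maximum principle (Subsection \ref{s-max}). This plays the role of the parabolic Aleksandrov--Bakelman estimate \cite{Tso} and needs no ellipticity. Theorem \ref{thm-bdd} follows at once. For Theorem \ref{thm-unb} we sum the resulting estimate over all large scales, and we handle measure data by the time shift of Pierre \cite{Pi}.

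Theorem \ref{thm-sign} is proved by convex integration with the staircase laminates of Faraco \cite{Fa}. These were applied to the $p$-Laplacian in \cite{CT}, and our iteration is in the spirit of \cite{KMSX}. In Theorem \ref{thm-G}, a sparse sequence of annuli amplifies a vanishing source term by a fixed factor at each scale.

\section{Preliminaries: L\'evy operators}\label{s-pre}

We write $f^\pm=\max\{\pm f,0\}$. We fix $\gamma\in C_c^\infty(B_2)$ with $0\le\gamma\le1$ and $\gamma=1$ on $B_1$, and put $\gamma_R=\gamma(\cdot/R)$. Then
\begin{equation}\label{cut}
\|L\gamma_R\|_\infty\le CR^{-2}+C\int\big(1\wedge R^{-2}|y|^2\big)\dd\mu\longrightarrow0\qquad\text{as }R\to\infty\,.
\end{equation}
For $f\in X$, $Lf$ is the distribution $\varphi\mapsto\int fL\varphi$. The subscript $\eta$ denotes standard mollification, in $x$ only unless otherwise stated. One has $f_\eta\to f$ in $X$ and $Lf_\eta=(Lf)_\eta$.

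For smooth, convex, Lipschitz $\beta$ we have $L\beta(f_\eta)\ge\beta'(f_\eta)Lf_\eta$ pointwise. Passing to the limit gives the classical elliptic Kato inequality:
\begin{equation}\label{ekato}
f\in X\,,\ Lf\in L^1_\loc(\R^d)\quad\Longrightarrow\quad Lf^+\ge\one_{\{f>0\}}Lf\,.
\end{equation}

As in \cite{TJJ2}, we approximate $L$ by
\[
L_nf(x):=\int[f(x+y)-f(x)]\dd\mu_n(y)\,,\qquad\mu_n:=\one_{\{|y|\ge1/n\}}\mu+n^2\sum_{i}(\delta_{\sigma_i/n}+\delta_{-\sigma_i/n})\,.
\]
The operator $L_n$ is bounded, symmetric and nonpositive on $L^2(\R^d)$. Moreover $\int\phi L_nf=\int fL_n\phi$ if $f\in X$ and $\phi$ is bounded with compact support. By Taylor's formula, $(L-L_n)f\to0$ uniformly on a compact set, uniformly for $f$ bounded in $C^3$ of a fixed neighbourhood of that set.

Let $w\in L^1_\loc$ and $z\in L^1((0,T);X)$. We say that \emph{$w_t\le Lz$ with datum $w_0$} if
\[
\iint_{Q_T}(w\,\varphi_t+z\,L\varphi)+\int_{\R^d} w_0\,\varphi(\cdot,0)\ge0
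\]
for all nonnegative $\varphi\in C_c^\infty(\R^d\times[0,T))$. In that case
\begin{equation}\label{slice}
w(t)\le w_0+L\int_0^tz\qquad\text{in }\mathcal D'(\R^d)\,,\ \text{for a.e. }t\,.
\end{equation}
For a solution $u$, equality holds in \eqref{slice} with $(w,z)=(u,\Phi(u))$. Consequently $u_0$ inherits the one-sided local bounds of $u$. Also, for a.e.~$\tau$, the function $u(\cdot,\cdot+\tau)$ is a solution with datum $u(\tau)\in L^1_\loc(\R^d)$.

We shall use two known results.

\begin{pro}[{\cite[Theorem 2.3]{TJJ2}, see also \cite{TJJ3}}]\label{exist}
Assume \eqref{H} and \eqref{levy}, and let $u_0,g\in L^1(\R^d)\cap L^\infty(\R^d)$. Then $u_t=L\Phi(u)+g$ has a bounded distributional solution in $Q_T$ with datum $u_0$, and $\|u(t)\|_\infty\le\|u_0\|_\infty+t\|g\|_\infty$.
\end{pro}

\begin{pro}[see \cite{Bu,La}]\label{ball}
Let $L=-(-\Delta)^s$ and $r>0$. If $F\in X$ is continuous, the function equal to $F$ outside $B_r$ and to
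\begin{equation}\label{poisson}
H(x)=c(d,s)\int_{|y|>r}\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^s\frac{F(y)}{|x-y|^d}\dd y
\end{equation}
in $B_r$ is continuous in $\R^d$, and is smooth with $LH=0$ in $B_r$. If $g\ge0$ is smooth, its Green potential $G\ge0$ in $B_r$ is continuous in $\R^d$, vanishes outside $B_r$, and is smooth with $LG=-g$ in $B_r$. Moreover $\int G=c'(d,s)\int_{B_r}(r^2-|x|^2)^sg\dd x$.
\end{pro}

\section{Comparison principles}

In this section $L$ is any operator of the form \eqref{levy}.

\subsection{Kato's inequality: the double obstacle method}\label{s-kato}

\begin{lem}\label{lem-kato}
Let $w_t\le Lz$ with datum $w_0\in L^1_\loc(\R^d)$. Assume that $z\le0$ a.e.~on $\{w\le0\}$ and $z\ge0$ a.e.~on $\{w\ge0\}$. Assume also that $w,w_0,z$ are all locally bounded from below, or all locally bounded from above. Then $(w^+)_t\le Lz^+$ with datum $w_0^+$.
\end{lem}

\begin{proof}
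Set $w=w_0$ and $z=0$ for $t\le0$. The sign conditions and the bounds persist, and $w_t\le Lz$ in $\mathcal D'(\R^d\times(-\infty,T))$. It suffices to prove that, for every nonnegative $\zeta\in C_c^\infty(\R^d)$ and a.e.~$t_1<t_2<T$,
\begin{equation}\label{goal}
\int w^+(t_2)\,\zeta\le\int w^+(t_1)\,\zeta+\int_{t_1}^{t_2}\!\!\int z^+L\zeta\,.
\end{equation}
Indeed, the distribution $Lz^+-(w^+)_t$ is then nonnegative on tensor products of nonnegative test functions. Mollifying with a product kernel shows that it is nonnegative, which is the assertion.

\emph{Step 1: the obstacle problem.} Let $D=\{\zeta>0\}$ and fix $\eps>0$ and $n$. For $g$ bounded on $D$, put
\[
J(g):=\max\Big\{\int g\,\phi+\frac\eps2\int\phi\,L_n\phi\ :\ \phi\in L^2(\R^d)\,,\ 0\le\phi\le\zeta\Big\}.
\]
The maximum is attained, because the functional is concave and continuous and the constraint set is weakly compact. A maximizer $\phi$ satisfies $g+\eps L_n\phi\le0$ a.e.~on $\{\phi<\zeta\}$ and $g+\eps L_n\phi\ge0$ a.e.~on $\{\phi>0\}$. Both sets are contained in $D$. On the other hand, the definition of $L_n$ gives $L_n\phi\le L_n\zeta$ on $\{\phi=\zeta\}$ and $L_n\phi\ge0$ on $\{\phi=0\}$. Hence, a.e.~in $\R^d$,
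\begin{equation}\label{LS}
-\one_D\,\frac{g^+}\eps\le L_n\phi\le L_n\zeta+\one_D\Big(-\frac g\eps-L_n\zeta\Big)^+.
\end{equation}

\emph{Step 2: differentiation in time.} In this proof $w_\eta,z_\eta$ are mollifications in $(x,t)$, so that $\partial_tw_\eta\le Lz_\eta$ pointwise. The function $j(t):=J(w_\eta(t))$ is Lipschitz on $[t_1,t_2]$. Let $t$ be a point of differentiability and $\phi$ a maximizer at time $t$. The function $t'\mapsto j(t')-\int w_\eta(t')\phi$ has a minimum at $t$. Therefore
\[
j'(t)=\int\phi\,\partial_tw_\eta\le\int z_\eta\,L_n\phi+\int\zeta\,|(L-L_n)z_\eta|\,.
\]
We estimate $z_\eta^+L_n\phi$ by the upper bound in \eqref{LS} and $-z_\eta^-L_n\phi$ by the lower bound, and integrate in time. We have $j(t_1)\le\int w_\eta^+(t_1)\zeta$. We bound $j(t_2)$ from below by using any $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le\zeta$ as a competitor. Letting $n\to\infty$ we get
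\begin{equation}\label{approx}
\begin{aligned}
\int w_\eta(t_2)\chi+\frac\eps2\int\chi L\chi\le{}&\int w_\eta^+(t_1)\zeta+\int_{t_1}^{t_2}\!\!\int z_\eta^+L\zeta\\
&+\int_{t_1}^{t_2}\!\!\int_D\Big[z_\eta^+\Big(-\frac{w_\eta}\eps-L\zeta\Big)^++\frac{z_\eta^-w_\eta^+}\eps\Big].
\end{aligned}
\end{equation}

\emph{Step 3: passage to the limit.} Let $\eta\to0$ along a sequence such that $w_\eta\to w$ and $z_\eta\to z$ a.e., and $w_\eta(t)\to w(t)$ in $L^1_\loc(\R^d)$ for a.e.~$t$. By the one-sided bounds, in each of the two products in the last integral one factor is uniformly bounded and the other converges in $L^1$. So \eqref{approx} holds for $w,z$, for a.e.~$t_1<t_2$.

Now $z^-w^+=0$. Where $z>0$ we have $w>0$, so there $(-w/\eps-L\zeta)^+$ is bounded by $\|L\zeta\|_\infty$ and tends to $0$ as $\eps\to0$. We let $\eps\to0$ by dominated convergence and take the supremum over $\chi$. This gives \eqref{goal}.
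\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kato}]
Let $k>0$. Lemma \ref{lem-kato} applies to the pair $(k-v,\Phi(k)-\Phi(v))$ and gives
\begin{equation}\label{trunc}
(v\wedge k)_t\ge L\,\Phi(v\wedge k)\qquad\text{with datum }v_0\wedge k\,.
\end{equation}
In the same way, $(u\vee(-k))_t\le L\Phi(u\vee(-k))$ with datum $u_0\vee(-k)$. The functions
\[
w=u\vee(-k)-v\wedge k\,,\qquad z=\Phi(u\vee(-k))-\Phi(v\wedge k)
\]
and the datum of $w$ are bounded from below. We apply the lemma to them and let $k\to\infty$ by dominated convergence.
\end{proof}

\subsection{A maximum principle for time primitives}\label{s-max}

\begin{lem}\label{lem-max}
Let $Y(t)=Y_0+\int_0^tz$ with $Y_0\in X$ and $z\in L^1((0,T);X)$. Let $B$ be an open ball, and let $\psi\in C(\R^d)\cap C^\infty(B)$ satisfy $\sup_{x\in B}\int_{|y|\ge1}|\psi(x+y)|\dd\mu(y)<\infty$. Suppose that $Z:=Y_\eta-\psi$ is nonpositive on $\R^d\times\{0\}$ and on $B^c\times[0,T]$. Then for every $K>0$
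\begin{equation}\label{abp}
\int_B\max_{0\le t\le T}Z^+\dd x\le\int_0^T\!\!\int_Bz_\eta^+\Big(1-\frac{LZ}K\Big)^+\dd x\dd t\,.
\end{equation}
\end{lem}

\begin{proof}
For $\eps>0$ let $\bar Z(x,t):=\max_{0\le t'\le t}(Z(x,t')-\eps)^+$. Since $Z$ is continuous, $\bar Z$ vanishes at $t=0$ and for $x$ outside a compact set $F\subset B$. It is absolutely continuous in $t$, with $0\le\bar Z_t\le z_\eta^+$. Hence $\bar Z\in W^{1,1}((0,T);L^2(\R^d))$.

Where $\bar Z>Z-\eps$, the function $\bar Z$ is locally constant in time. Where $\bar Z=Z-\eps$ we have $L_nZ\le L_n\bar Z$, because $\bar Z\ge Z-\eps$ everywhere. By the symmetry of $L_n$,
\[
\iint\bar Z_t\,L_nZ\le\iint\bar Z_t\,L_n\bar Z=\frac12\int\bar Z(T)\,L_n\bar Z(T)\le0\,.
\]
Since $L_nZ\to LZ$ uniformly on $F\times[0,T]$, we deduce that $\iint\bar Z_t\,LZ\le0$. Thus
\[
\int\bar Z(T)=\iint\bar Z_t\le\iint\bar Z_t\Big(1-\frac{LZ}K\Big)\le\int_0^T\!\!\int_Bz_\eta^+\Big(1-\frac{LZ}K\Big)^+,
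\]
and we let $\eps\to0$.
\end{proof}

\section{Existence and uniqueness: proofs}

\subsection{Bounded solutions}

\begin{pro}\label{comp}
Assume \eqref{H} and \eqref{levy}. If $u,v\in L^\infty(Q_T)$ and $(u-v)_t\le L(\Phi(u)-\Phi(v))$ with datum $0$, then $u\le v$.
\end{pro}

\begin{proof}
Put $w=(u-v)^+$ and $z=(\Phi(u)-\Phi(v))^+$. By Lemma \ref{lem-kato} and \eqref{slice}, $w(t)\le L\int_0^tz$ for a.e.~$t$.

Fix $\delta>0$. Since $\Phi$ is uniformly continuous on bounded sets, there is $K>0$ such that $z\le\delta$ wherever $w\le2K$. Let
\[
Y(t)=\int_0^t(z-\delta)\,,\qquad\psi=T\|z\|_\infty(1-\gamma_R)\,,\qquad B=B_{2R}\,.
\]
By \eqref{cut}, for large $R$ we have $|L\psi|\le K$, and therefore $L(Y_\eta-\psi)\ge w_\eta-K$. Lemma \ref{lem-max} gives
\[
\int_{B_R}Y_\eta(T)^+\le\int_0^T\!\!\int_{B_{2R}}(z_\eta-\delta)^+\Big(2-\frac{w_\eta}K\Big)^+.
\]
As $\eta\to0$, the right-hand side tends to the integral of $(z-\delta)^+(2-w/K)^+$, which is zero. Hence $\int_0^Tz\dd t\le\delta T$ a.e.~in $\R^d$. Since $\delta$ is arbitrary, $z=0$, and then $w=0$.
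\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bdd}]
Uniqueness and ordering follow from Proposition \ref{comp}. For existence, let $u^{j,k}$ be the solution given by Proposition \ref{exist} with $g=0$ and datum $u_0^+\one_{B_j}-u_0^-\one_{B_k}$. These solutions are bounded by $\|u_0\|_\infty$, nondecreasing in $j$ and nonincreasing in $k$. By dominated convergence, $\lim_k\lim_ju^{j,k}$ solves \eqref{P}.
\end{proof}

\subsection{Unbounded solutions}

From now on $L=-(-\Delta)^s$, and we write
\[
\TT_R(f):=\int_{\R^d}\frac{|f(x)|}{\max\{R,|x|\}^{d+2s}}\dd x\,.
\]
Each $\TT_R$ is a norm defining the topology of $X$. For $f\in X$, $\TT_R(f)$ decreases to $0$ as $R\to\infty$.

\begin{pro}\label{local}
Let $Y(t)=Y_0+\int_0^tz$ with $0\ge Y_0\in X$ and $z\in L^1((0,T);X)$. Suppose that $LY(t)\ge w(t)-\nu$ for a.e.~$t$, where $w\in L^1_\loc$ and $\nu\ge0$ is a Radon measure on $\R^d$. Assume that $w$ is locally bounded from below, or that $w\in L^p_\loc$ and $z\in L^{p/(p-1)}_\loc$ with $1<p<\infty$. Put $M:=\max_{0\le t\le T}Y^+$. There is $C_0=C_0(d,s)$ such that, for all $R>0$ and all $K>C_0\TT_R(M)$,
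\begin{equation}\label{loc-est}
\int_{B_R}M\le\int_0^T\!\!\int_{B_{4R}}z^+\Big(2-\frac wK\Big)^++C_0R^{2s}\,\nu(B_{5R})\,.
\end{equation}
\end{pro}

\begin{proof}
We have $M\le\int_0^Tz^+$, so $M\in X$, and $Y_\eta\le M_\eta$. For $r\in(3R,4R)$, let $H$ be given by Proposition \ref{ball} with $F=M_\eta$. Since $s<1$,
\[
\frac1R\int_{3R}^{\min\{4R,|y|\}}\frac{r^{2s}}{(|y|^2-r^2)^s\,|y|^d}\dd r\le\frac{CR^{2s}}{|y|^{d+2s}}\qquad\text{for }|y|>3R\,.
\]
So we can choose $r$ such that $H(0)\le CR^{2s}\TT_R(M_\eta)$. Differentiating the kernel in \eqref{poisson} gives $|\nabla^jH|\le CR^{-j}H(0)$ in $B_{2R}$ for $j=0,1,2$. If $C_0$ is large enough, it follows that for small $\eta$
\[
\|L(\gamma_RH)\|_\infty\le CR^{-2s}H(0)\le C_0\TT_R(M_\eta)\le K\,.
\]

Let $G$ be the Green potential of $\nu_\eta$ in $B_r$, and put $\psi:=(1-\gamma_R)H+G\ge0$. Then $\psi=M_\eta$ outside $B_r$, $\psi=G$ in $B_R$, and $L\psi\le K-\nu_\eta$ in $B_r$. Hence $L(Y_\eta-\psi)\ge w_\eta-K$ in $B_r$. Lemma \ref{lem-max} with $B=B_r$ yields
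\[
\int_{B_R}\max_tY_\eta^+\le\int G+\int_0^T\!\!\int_{B_{4R}}z_\eta^+\Big(2-\frac{w_\eta}K\Big)^+.
\]
Here $\int G\le C_0R^{2s}\nu(B_{5R})$ for $\eta<R$. Let $\eta\to0$. The left-hand side converges because $\max_t|Y_\eta-Y|\to0$ in $L^1_\loc(\R^d)$. The last integral converges under either assumption on $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unb}]
Put $U(t)=\int_0^t\Phi(u)$ and $V(t)=\int_0^t\Phi(v)$, so that $u(t)=u_0+LU(t)$ and $v(t)=u_0+LV(t)$ for a.e.~$t$. Fix $T'<T$ and $\delta>0$, and define two elements of $X$ by
\[
M_*:=\max_{0\le t\le T'}\big(U(t)-V(t)-\delta-\delta t\big)^+,\qquad\Pi:=\int_0^T\big(1+|\Phi(u)|+|\Phi(v)|\big)\dd t\,.
\]
We claim that
\begin{equation}\label{claim}
\int_{B_R}M_*\le C_0C_\delta\,\TT_R(M_*)\int_{B_{4R}}\Pi\qquad\forall R>0\,.
\end{equation}
Since $r(2-r/K)\le K$ for all $r$, condition \eqref{G} implies
\begin{equation}\label{useG}
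\big(\Phi(a)-\Phi(b)-\delta\big)^+\Big(2-\frac{a-b}K\Big)^+\le C_\delta K\big(1+|\Phi(a)|+|\Phi(b)|\big)\qquad\forall K>0\,.
\end{equation}
If one of $u,v$ is bounded, then below one of $a,b$ ranges in a fixed bounded set, and \eqref{useG} holds without assuming \eqref{G}.

\emph{Step 1: proof of \eqref{claim} in case} (ii). Apply Proposition \ref{local} on $(0,T')$ with $Y=U-V-\delta-\delta t$, $w=u-v$ and $\nu=0$. Then use \eqref{useG} and let $K\downarrow C_0\TT_R(M_*)$.

\emph{Step 2: proof of \eqref{claim} in case} (i). Fix $R$. Take $k>0$, and take $\tau,h\in(0,T-T')$ outside a null set. For $t\in(0,T')$ put
\[
\tilde u(t)=u(t+\tau)\,,\qquad\tilde v(t)=v(t+h)\wedge k\,,\qquad w=\tilde u-\tilde v\,,\qquad z=\Phi(\tilde u)-\Phi(\tilde v)-\delta\,.
\]
Thanks to the truncation, $w$ is locally bounded from below. Let $f:=U(\tau)-V(h)-\delta$, so that $Lf=u(\tau)-v(h)\in L^1_\loc(\R^d)$. By \eqref{ekato},
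\[
\nu:=Lf^++g+(v(h)-k)^+\,,\qquad\text{where }g:=\one_{\{f>0\}}\big(u(\tau)-v(h)\big)^-,
\]
is a nonnegative distribution, hence a Radon measure.

Set $Y(t):=f-f^++\int_0^tz$, so that $Y(0)\le0$. By \eqref{trunc} and \eqref{slice}, $L\int_0^t\Phi(\tilde v)\le\tilde v(t)-v(h)\wedge k$. Also $L\int_0^t\Phi(\tilde u)=\tilde u(t)-u(\tau)$. Therefore
\[
LY(t)\ge w(t)-Lf^+-(v(h)-k)^+\ge w(t)-\nu\,.
\]
With $M=\max_{t\le T'}Y^+$, Proposition \ref{local} and \eqref{useG} give
\begin{equation}\label{shift}
\int_{B_R}M\le C_0C_\delta\,\TT_R(M)\int_{B_{4R}}\!\int_0^{T'}\big(1+|\Phi(\tilde u)|+|\Phi(\tilde v)|\big)+C_0R^{2s}\nu(B_{5R})\,.
\end{equation}

We let $k\to\infty$, then $\tau\to0$, then $h\to0$. In this limit $f\to-\delta$ in $X$, while $\Phi(\tilde u)\to\Phi(u)$ and $\Phi(\tilde v)\to\Phi(v)$ in $L^1((0,T');X)$. Hence $M\to M_*$ in $X$. It remains to consider
\[
\nu(B_{5R})\le\int f^+L\gamma_{5R}+\int_{B_{10R}}(v(h)-k)^++\int_{B_{10R}}g\,.
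\]
The first two terms tend to $0$. For small $h$, the lower bound on $v$ gives $V(h)>-\delta/2$ in $B_{10R}$. The lower bound on $u$ then gives
\[
g\le\big(C+|v(h)|\big)\one_{\{U(\tau)>\delta/2\}}\qquad\text{in }B_{10R}\,.
\]
For fixed $h$, the integral of the right-hand side over $B_{10R}$ tends to $0$ as $\tau\to0$. Thus \eqref{shift} yields \eqref{claim}.

\emph{Step 3: conclusion.} Multiply \eqref{claim} by $(d+2s)R^{-d-2s-1}$ and integrate over $R>R_0$. By Fubini's theorem and the monotonicity of $\TT_R$,
\[
\TT_{R_0}(M_*)\le4^{d+2s}\,C_0C_\delta\,\TT_{4R_0}(\Pi)\,\TT_{R_0}(M_*)\,.
\]
Since $\TT_{4R_0}(\Pi)\to0$ as $R_0\to\infty$, we conclude that $M_*=0$. As $\delta$ and $T'$ are arbitrary, $U\le V$. Exchanging $u$ and $v$ gives $U=V$, whence $u-v=L(U-V)=0$.
\end{proof}

The next result shows that the solutions with an initial trace considered in \cite{RC,BPQ} fall under Definition \ref{def} when they are nonnegative.

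\begin{pro}\label{trace}
Let $u\ge0$ solve $u_t=L\Phi(u)$ in $\mathcal D'(Q_T)$, with $u\in L^1(B_R\times I)$ and $\Phi(u)\in L^1(I;X)$ for all $R$ and all compact intervals $I\subset(0,T)$. Suppose that $u(t)$ converges vaguely to a Radon measure $u_0$ as $t\to0$ outside a null set. Then $u$ is a solution to \eqref{P} in $Q_{T'}$ for every $T'<T$.
\end{pro}

\begin{proof}
We may assume $\Phi(0)=0$. There is $A>0$ such that $\int_{B_{10}}u(t)\le A$ for a.e.~small $t$. For such times $\tau<t$, put $M=\int_\tau^t\Phi(u)$ and $N(\tau)=\TT_1(M)$.

We have $\int ML\gamma\le A$. The function $L\gamma$ is bounded, and $L\gamma\ge c|x|^{-d-2s}$ outside $B_2$. Hence $N(\tau)\le C(A+\int_{B_2}M)$. We estimate the last integral by \eqref{loc-est} on the interval $(\tau,t)$, with $R=2$, $w=u$, $z=\Phi(u)$, $\nu=u(\tau)$ and $K=C_0N(\tau)+1$. This gives
\[
N(\tau)\le C_1\big[A+t\,\Phi(2C_0N(\tau)+2)\big]
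\]
with $C_1=C_1(d,s)$. By continuity this holds for all $\tau\in(0,t]$.

Fix $t$ so small that $t\,\Phi(4C_0C_1A+2)<A$. The continuous function $N$ vanishes at $t$ and cannot take the value $2C_1A$, so it is bounded. Therefore $\Phi(u)\in L^1((0,t);X)$, and we can let $\tau\to0$ in the weak formulation on $(\tau,T')$.
\end{proof}

\section{Non-uniqueness: proofs}

\subsection{Sign-changing solutions}

Let $m,q$ and $\Phi$ be as in Theorem \ref{thm-sign}. For $F=(w,z)\in\R^2$ put
\[
|F|_*:=|w|^q+|z|^{q/m}\,,\qquad E(F):=|c-w|\max\{|c|,|w|\}^{q-1}\,,\quad\text{where }c:=\Phi^{-1}(z)\,.
\]
The function $E$ vanishes exactly on the graph of $\Phi$. It is continuous and has the same homogeneity as $|\cdot|_*$ under $(w,z)\mapsto(\lambda w,\lambda^mz)$. Hence for each $\eps>0$ there is $C_\eps$ with $|E(F+F')-E(F)|\le\eps|F|_*+C_\eps|F'|_*$.

Let $\Omega=\R^d\times(T/3,2T/3)$ and $\mathbb B=L^q(\Omega)\times L^{q/m}(\Omega)$. The last inequality shows that $\mathcal E(F):=\int_\Omega E(F)$ is uniformly continuous on bounded subsets of $\mathbb B$. Consider the subspace
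\[
S:=\{(LW,W_t):W\in C_c^\infty(\Omega)\}\subset\mathbb B\,.
\]
Every $(w,z)\in\overline S$, extended by zero, satisfies $\iint(w\varphi_t+zL\varphi)=0$ for all $\varphi\in C_c^\infty(\R^{d+1})$. Since $L^{q/m}(\R^d)\subset X$, it suffices to find a nonzero $F\in\overline S$ with $\mathcal E(F)=0$.

A \emph{splitting} replaces $\delta_F$ by $\alpha\delta_{F_1}+(1-\alpha)\delta_{F_2}$, where $\alpha\in(0,1)$, $F=\alpha F_1+(1-\alpha)F_2$, and $F_1-F_2$ is parallel to a coordinate axis. The following two lemmas are proved in Appendix \ref{app}.

\begin{lem}\label{stair}
There are $C$ and $n_0$, depending only on $m$ and $q$, with the following property. For every $F\in\R^2$, at most $n_0$ successive splittings of atoms lead from $\delta_F$ to a probability measure $\nu_F$ such that
\[
\int E\dd\nu_F\le\tfrac14E(F)\,,\qquad\int|F'-F|_*\dd\nu_F(F')\le C\,E(F)\,.
\]
\end{lem}

\begin{lem}\label{osc}
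Let $Q\subset\Omega$ be a bounded box with sides parallel to the axes, and let $g$ be a bounded $1$-periodic function with zero mean. Let $F_\xi$ be either $(\one_Q\,g(\xi x_1),0)$ or $(0,\one_Q\,g(\xi t))$. Then $F_\xi\rightharpoonup0$ in $\mathbb B$ and $\operatorname{dist}(F_\xi,S)\to0$ as $\xi\to\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-sign}]
Fix $F_0\in S$ and $\Lambda\in\mathbb B^*$ with $\Lambda(F_0)=1$. We claim that, given $\kappa>0$ and $F\in S$ with $\mathcal E(F)<\eps$, there is $F'\in S$ with
\begin{equation}\label{iter}
\mathcal E(F')<\frac\eps2\,,\qquad\int_\Omega|F'-F|_*\le C'\eps\,,\qquad|\Lambda(F'-F)|<\kappa\,,
\end{equation}
where $C'$ depends only on $m$ and $q$.

Approximate $F$ in $\mathbb B$ by a step function $\tilde F$ with $\mathcal E(\tilde F)<\eps$. Here a step function is one that is constant on each of finitely many disjoint boxes and zero elsewhere. A splitting of the value taken on one box is realized by adding a function $F_\xi$ as in Lemma \ref{osc}. We take $g$ two-valued, constant on intervals of lengths $\alpha$ and $1-\alpha$, and we take $\xi$ large and such that the box contains a whole number of periods. The result is again a step function, and it takes the two new values on exactly the prescribed fractions of the box.

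Carry out in this way the splittings of Lemma \ref{stair} on all boxes of $\tilde F$. There are at most $n_0$ generations, each involving finitely many boxes. We obtain a step function $\hat F$ with
\[
\mathcal E(\hat F)<\frac\eps4\,,\qquad\int_\Omega|\hat F-\tilde F|_*\le C\eps\,.
\]
By Lemma \ref{osc}, $\operatorname{dist}(\hat F-\tilde F,S)$ and $|\Lambda(\hat F-\tilde F)|$ can be made as small as we wish. Therefore $\operatorname{dist}(\hat F,S)$ and $|\Lambda(\hat F-F)|$ can be made arbitrarily small while $\hat F$ stays in a fixed bounded set. By the uniform continuity of $\mathcal E$, an element $F'\in S$ close to $\hat F$ satisfies \eqref{iter}.

Starting from $F_0$, apply \eqref{iter} repeatedly, with $\eps=2^{-j}(\mathcal E(F_0)+1)$ and $\kappa=2^{-j-2}$ at step $j\ge0$. This produces a Cauchy sequence in $\mathbb B$. Its limit $F\in\overline S$ satisfies $\mathcal E(F)=0$ and $\Lambda(F)\ge1/2$.
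\end{proof}

\subsection{Nonnegative solutions}

\begin{proof}[Proof of Theorem \ref{thm-G}]
\emph{Step 1: the data.} Let $\rho(x)=\max\{1,|x|\}^{-d-2s}$ and $D=\{1<|x|<2\}$. Fix a nonzero $\phi\in C_c^\infty(D)$ with $0\le\phi\le1$. Then $L\phi\ge0$ outside $D$, and there are $c_1,c_2>0$ such that $L\phi\ge-c_1$ in $\R^d$ and $L\phi\ge c_2$ in $B_1$. Define $\theta\in(0,1)$ by $c_2\theta=c_1(1-\theta)$. Below, $C$ and $c$ depend only on $d,s,\phi,\gamma$. The number $\eps\in(0,1/3)$ will be fixed in terms of these constants.

Choose $R_1\ge1$ and $R_{n+1}\ge8R_n$ so large that $b_0:=0$ and $b_n:=\theta^nR_n^{2s}$ satisfy
\[
\eps^nb_n\ge b_{n-1}\,,\qquad\ell(\eps^nb_n)\ge\eps^{-2n}\qquad\forall n\ge1\,.
\]
Put $D_n=R_nD$ and $O_n=\R^d\setminus\bigcup_{k\ge n}\overline{D_k}$. Pick $\zeta_n\in C_c^\infty(O_n)$ with $0\le\zeta_n\le1$ and $b_n\int_{O_n}(1-\zeta_n)\rho\le\eps^n$. Then set $A_0=0$ and choose $A_n>2(A_{n-1}+1)$ so large that
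\begin{equation}\label{An}
\frac{2b_n}{A_n}\Big[1+(A_{n-1}+2)\int\zeta_n+\sup\frac{|L\zeta_n|}\rho\Big]\le\eps^n\,.
\end{equation}
Let $\Phi$ vanish on $(-\infty,A_1/2]$ and interpolate linearly the values
\[
\Phi(A_n/2)=b_{n-1}\,,\qquad\Phi(A_n)=\eps^nb_n\,,\qquad\Phi(A_n+\eps^n)=b_n\qquad(n\ge1)\,.
\]
On $[A_n,A_n+\eps^n]$ we have $\Phi'\le\eps^{-n}b_n\le\Phi\,\ell(\Phi)$, and elsewhere $\Phi'\le1$. Moreover
\begin{equation}\label{Phib}
\Phi(r)\le\sum_{k\ge1}b_k\one_{\{r>A_k/2\}}\,,\qquad\big(\Phi(r)-\Phi(A_n)\big)^+\le\sum_{k\ge n}b_k\one_{\{r>A_k/2\}}\,.
\end{equation}
Finally, let $u_0=\sum_{n\ge1}(A_n+\eps^n)\one_{D_n}$.

\emph{Step 2: two solutions.} For $\kappa\in[0,1]$ and $j\ge1$, let $u^{\kappa,j}$ be the bounded solution of
\[
u_t=L\Phi(u)+\kappa\one_{B_{2R_j}}\,,\qquad u(0)=u_0\one_{B_{2R_j}}\,,
\]
given by Proposition \ref{exist}. By Proposition \ref{comp}, it is nonnegative and nondecreasing in $\kappa$ and $j$. Write $u=u^{\kappa,j}$ and $I=\int_0^1\!\int\Phi(u)\rho<\infty$. Since $u_0\le A_{n-1}+1$ in $O_n$, testing with $\zeta_n$ gives
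\[
\int u(t)\zeta_n\le(A_{n-1}+2)\int\zeta_n+I\sup\frac{|L\zeta_n|}\rho\,.
\]
By Chebyshev's inequality, the choice of $\zeta_n$ and \eqref{An},
\begin{equation}\label{cheb}
b_n\int_{O_n\cap\{u(t)>A_n/2\}}\rho\le\eps^n(2+I)\qquad\text{for a.e. }t\,.
\end{equation}
Also $b_n\int_{|x|\ge R_n}\rho=C\theta^n$, and $O_n\supset B_{R_n}$. So \eqref{Phib} gives $I\le C+\frac12(2+I)$, that is, $I\le C$.

Testing with $\gamma_R$ now bounds $\int_{B_R}u(t)$ uniformly in $\kappa,j,t$. By monotone and dominated convergence,
\[
u_*:=\lim_{j\to\infty}u^{0,j}\qquad\text{and}\qquad u^*:=\lim_{\kappa\downarrow0}\lim_{j\to\infty}u^{\kappa,j}
\]
are nonnegative solutions to \eqref{P}.

\emph{Step 3: a lower bound for $u^*$.} Let $p_j(x)=\sum_{n\le j}b_n\phi(x/R_n)$, so that $Lp_j(x)=\sum_{n\le j}\theta^n(L\phi)(x/R_n)$. This is nonnegative outside $D_1\cup\dots\cup D_j$. In $D_n$ with $n\le j$, the choice of $\theta$ gives
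\[
Lp_j\ge-c_1\theta^n+c_2\sum_{n<k\le j}\theta^k=-c_1\theta^j\,.
\]
Thus $Lp_j+\kappa\one_{B_{2R_j}}\ge0$ if $\kappa>0$ and $j$ is large. The stationary function $\underline u:=\min\{r\ge0:\Phi(r)=p_j\}$ satisfies $\underline u\le u_0\one_{B_{2R_j}}$. Proposition \ref{comp} yields $\underline u\le u^{\kappa,j}$, so that $\Phi(u^{\kappa,j})\ge p_j$. Consequently
\begin{equation}\label{lower}
\int_0^1\!\!\int_{D_1}\Phi(u^*)\rho\ge\theta\int\phi\,\rho>0\,.
\end{equation}

\emph{Step 4: an upper bound for $u_*$.} Let $u=u^{0,j}$ and $S_n=\sum_{k\ge n}\int_0^1\!\int_{D_k}\Phi(u)\rho$. Fix $n\le j$ and put $z=(\Phi(u)-\eps^nb_n)^+$. Theorem \ref{thm-kato} with $v\equiv A_n$ gives
\[
0\le\eps^n|D_n|+\int_0^1\!\!\int z\,L\gamma_{2R_n}\,.
\]
We have $L\gamma_{2R_n}\le-cR_n^{-2s}$ in $B_{2R_n}$ and $L\gamma_{2R_n}\le CR_n^d\,\rho$ outside this ball. Therefore
\[
\int_0^1\!\!\int_{D_n}z\rho\le C\eps^n+C\int_0^1\!\!\int_{|x|>2R_n}z\rho\le C\eps^n+CS_{n+1}+C\int_0^1\!\!\int_{O_1}z\rho\,.
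\]
Since $O_1\subset O_k$ for every $k$, the last term is at most $C\eps^n$ by \eqref{Phib} and \eqref{cheb}. Also $\eps^nb_n\int_{D_n}\rho\le C\eps^n$. Hence, for some $C_2=C_2(d,s,\phi,\gamma)$,
\[
S_n\le(1+C_2)S_{n+1}+C_2\eps^n\quad(n\le j)\,,\qquad S_{j+1}\le C_2\eps^{j+1}\,.
\]
The last inequality holds because $\Phi(u)\le b_j\le\eps^{j+1}b_{j+1}$. If $(1+C_2)\eps\le1/2$, iteration gives $S_1\le2C_2\eps$. Letting $j\to\infty$,
\[
\int_0^1\!\!\int_{D_1}\Phi(u_*)\rho\le2C_2\eps\,.
\]
For small $\eps$, comparison with \eqref{lower} shows that $u_*\ne u^*$.
\end{proof}

\subsection{Final comments and open problems}

\begin{enumerate}
\item The symmetry of $L$ cannot be dropped from Theorem \ref{thm-bdd}. For $L=\partial_{x_1}$ the equation is a scalar conservation law, and bounded distributional solutions are in general not unique.
\item For sign-changing solutions and $\Phi(u)=|u|^{m-1}u$ with $m\neq1$, uniqueness in $L^q_\loc$ holds for $q\ge m+1$ and fails for $q<q_m$. We have not decided the range $q_m\le q<m+1$.
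\item Theorem \ref{thm-unb} uses the Poisson kernel of the ball, and we have not extended it to all operators \eqref{levy}. It concerns uniqueness only: we do not characterize the measures for which a solution exists.
\end{enumerate}

\appendix
\section{Proofs of technical lemmas}\label{app}

\subsection{Proof of Lemma \ref{stair}}
For $k,a>0$ let $P(a)=(-a,(ka)^m)$. Given $\lambda>1$, split $P(a)$ horizontally into $(ka,(ka)^m)$ and $(-\lambda a,(ka)^m)$. Then split the second point vertically into $(-\lambda a,-(\lambda a)^m)$ and $P(\lambda a)$. Two of the three resulting atoms lie on the graph of $\Phi$. The third one, $P(\lambda a)$, has weight
\[
\beta(\lambda)=\frac{k+1}{k+\lambda}\cdot\frac{1+k^m\lambda^{-m}}{1+k^m}\,,\qquad\text{with}\quad\beta(1)=1\,,\quad-\beta'(1)=\frac1{1+k}+\frac{m\,k^m}{1+k^m}\,.
\]
Since $q<q_m$, we can fix $k>0$ and $\lambda>1$ such that $\omega:=\beta(\lambda)\lambda^q<1$.

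Let $F=(w,z)$ and $c=\Phi^{-1}(z)$. If $c=w$, take $\nu_F=\delta_F$. Otherwise, since $\Phi$ is odd, we may assume $c>w$. Put $N=\max\{|c|,|w|\}$ and $a=2N\max\{1,1/k\}$.

Split $F$ into $(c,z)$, which lies on the graph, and $(-a,z)$. The second point has weight $\alpha=(c-w)/(c+a)\le(c-w)/N$, so that $\alpha N^q\le E(F)$. Split $(-a,z)$ into $(-a,-a^m)$ and $P(a)$; this is possible because $|c|<\min\{a,ka\}$. Now perform the double splitting above at $P(a),P(\lambda a),\dots,P(\lambda^{n-1}a)$ in turn, and call the resulting measure $\nu_F$.

The only atom off the graph is $P(\lambda^na)$, whose weight is at most $\alpha\beta(\lambda)^n$. The atoms created from $P(\lambda^ja)$ have total weight at most $\alpha\beta(\lambda)^j$ and satisfy $|F'-F|_*\le C\lambda^{jq}N^q$. Since $(c-w)^q\le2^{q-1}E(F)$, we obtain
\[
\int E\dd\nu_F\le C\omega^nE(F)\,,\qquad\int|F'-F|_*\dd\nu_F\le(c-w)^q+C\alpha N^q\sum_{j\ge0}\omega^j\le CE(F)\,.
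\]
It remains to fix $n$ with $C\omega^n\le1/4$. \qed

\subsection{Proof of Lemma \ref{osc}}
Weak convergence follows from the Riemann--Lebesgue lemma. For the second assertion, approximate $g$ in $L^{\max\{q,q/m\}}(0,1)$ by a trigonometric polynomial with zero mean, and then approximate $\one_Q$ by some $\chi\in C_c^\infty(\Omega)$. The errors in $\mathbb B$ are small uniformly for $\xi\ge1$. Taking real and imaginary parts, it therefore suffices to treat $(0,\chi e^{i\xi t})$ and $(\chi e^{i\xi x_1},0)$ as $\xi\to\infty$.

In the first case take $W=\chi e^{i\xi t}/(i\xi)$. Then $LW\to0$ in $L^q$ and $W_t-\chi e^{i\xi t}\to0$ in $L^{q/m}$.

In the second case put $e(x)=e^{i\xi x_1}$, so that $Le=-\xi^{2s}e$, and take $W=-\xi^{-2s}\chi e$. Then $W_t\to0$ in $L^{q/m}$, and
\[
LW-\chi e=-\xi^{-2s}\Big[e\,L\chi+c_{d,s}\int\frac{[\chi(x+y,t)-\chi(x,t)]\,[e(x+y)-e(x)]}{|y|^{d+2s}}\dd y\Big].
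\]
By Minkowski's inequality and the change of variable $y\mapsto y/\xi$,
\[
\|LW-\chi e\|_{L^q(\Omega)}\le C\xi^{-2s}+C\int_{\R^d}\frac{(1\wedge|y|/\xi)\,(1\wedge|y|)}{|y|^{d+2s}}\dd y\,.
\]
The right-hand side tends to $0$ by dominated convergence. \qed

\end{document}
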